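\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\newcommand{\kk}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\BBB}{\mathcal{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ev}{\Lambda^{\mathrm{ev}}}
\newcommand{\der}{\partial}
\newcommand{\tr}{\operatorname{tr}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Exponents for almost all multiplicities]
{Exponents of $2$-multiarrangements for almost all multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

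\keywords{multiarrangements; exponents; multiplicity lattices;
Schlesinger transformations}
\subjclass[2020]{32S22, 14N20, 34M56}

\begin{abstract}
For every arrangement of $n$ lines through the origin of a plane in
characteristic zero, we determine the exponents of all but
$O(X^{n-\delta})$ of the multiplicities in any cube of side $X$ in the
multiplicity lattice. Both $\delta>0$ and the implied constant depend
only on $n$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\AAA=\{H_1,\ldots,H_n\}$ be a set of $n\ge3$ lines through the
origin of a plane over a field $\kk$. Write $S=\kk[x,y]$ for the
coordinate ring and $\alpha_i$ for a linear form defining $H_i$.
A \emph{multiplicity} is a vector $\mu\in\NN^n$, where
$\NN=\ZZ_{\ge0}$, and the pair $(\AAA,\mu)$ is a
\emph{$2$-multiarrangement}. Its \emph{derivation module}
\[
D(\AAA,\mu)=\{\theta\in S\der_x\oplus S\der_y \mid
\theta(\alpha_i)\in\alpha_i^{\mu_i}S \ \text{ for all } i\}
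\]
is free of rank two. The polynomial degrees $d_1\le d_2$ of a
homogeneous basis are the \emph{exponents} $\exp(\AAA,\mu)$, and their
sum is $|\mu|=\sum_i\mu_i$.

These modules go back to Ziegler \cite{Z}. Yoshinaga \cite{Y} proved that
the freeness of an arrangement in dimension three is decided by its
characteristic polynomial and the exponents of one $2$-multiarrangement.
The way these exponents depend on the position of the lines is therefore
the source of the difficulty in Terao's conjecture in that dimension. The
conjecture was recently disproved over $\FF_{121}$ \cite{Ts} and verified
for at most twenty complex lines \cite{AS}.

Two general results on the exponents are known in characteristic zero.
Wakefield and Yuzvinsky \cite{WY} fixed $\mu$ and showed that, apart from
explicitly listed cases, $d_2-d_1\le1$ when the lines are in general
position. The meaning of ``general'' depends on $\mu$, so this gives no
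information about a prescribed arrangement. Abe and Numata \cite{AN}
fixed $\AAA$ and let $\mu$ vary. They proved that the balanced
multiplicities with $d_1\ne d_2$ form a disjoint union of balls, and Abe
\cite{A} bounded the radii by $n-2$. These theorems do not say how often
a ball of radius greater than one occurs. The exponents themselves are
known for three lines \cite{W} and for special families, mostly on
Coxeter arrangements \cite{T,W2,FWY}. Even for the four lines of type
$B_2$ a complete description is not known \cite{M}.

The purpose of this article is to determine the exponents of almost all
multiplicities on every arrangement in characteristic zero. We prove that
the balanced multiplicities with $d_2-d_1\ge2$ have density zero, with a
power saving that is uniform in the arrangement
(Theorem~\ref{thm:density}). Thus the generic formula of Wakefield and
Yuzvinsky holds almost everywhere on the multiplicity lattice, however
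special the lines may be. We also show that in any linear family of
multiplicities, the formula can fail often only if it fails periodically
(Theorem~\ref{thm:family}).

The proof has two parts. First, a basis of $D(\AAA,\mu)$ satisfies a
Fuchsian differential equation. Translations of $\mu$ act on these
equations by rational maps whose degrees grow quadratically, and
B\'ezout's inequality then shows that many exceptions force a whole coset
of exceptions. Second, a Frobenius power of a derivation over a finite
field produces a multiplicity with $d_1=d_2$ in every even coset of
finite index.

Several of the tools are borrowed. The rational maps are the Schlesinger
transformations of Jimbo and Miwa \cite{JM}, and their relation to Pad\'e
approximation is well known, see \cite{MT}. The principle that an orbit
which meets a subvariety often must meet it periodically is due, in
qualitative form, to Bell, Ghioca and Tucker \cite{BGT} and Petsche
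\cite{P}, among others. Frobenius powers have been applied to
arrangements over finite fields \cite{Y2,Ts} and to syzygy gaps
\cite{Te}. Our results do not settle Terao's conjecture, and our value of
$\delta$ is presumably far from the best one.

The article is arranged as follows. Section~\ref{sec:def} contains
notation and examples. The main results are stated in
Section~\ref{sec:main} and proved in Section~\ref{sec:proof}. In
Section~\ref{sec:app} we give consequences in higher dimension and show
that the opposite of Theorem~\ref{thm:density} holds in positive
characteristic.

\section{Definition and Notation}\label{sec:def}

Unless stated otherwise, $\kk$ has characteristic zero. Exponents do not
change under field extension, so we may assume that $\kk$ is
algebraically closed.

Following \cite{AN}, we call $\Lambda=\NN^n$ the \emph{multiplicity
lattice} and put $\Delta(\mu)=d_2-d_1$. Note that
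$\Delta(\mu)\equiv|\mu| \pmod 2$. We write $e_1,\ldots,e_n$ for the unit
vectors, $\le$ for the componentwise order, and
\[
\ev=\{\mu\in\Lambda\mid |\mu|\text{ is even}\}.
\]
Two multiplicities are \emph{adjacent} if they differ by some $e_i$, and
distances are measured in the resulting graph. For an integer $X\ge1$, a
\emph{cube of side $X$} is a set $\kappa+\{0,\ldots,X-1\}^n$ with
$\kappa\in\Lambda$.

\begin{definition}
Put $\mu_{\max}=\max_i\mu_i$. We call $\mu$ \emph{balanced} if
$2\mu_{\max}\le|\mu|$. The \emph{expected exponents} of $\mu$ are
\[
E(\mu)=
\begin{cases}
(\lfloor|\mu|/2\rfloor,\ \lceil|\mu|/2\rceil)&\text{if $\mu$ is balanced,}\\
(|\mu|-\mu_{\max},\ \mu_{\max})&\text{otherwise.}
\end{cases}
\]
We call $\mu$ \emph{exceptional} for $\AAA$ if
$\exp(\AAA,\mu)\ne E(\mu)$.
\end{definition}

It is well known that a multiplicity which is not balanced has the
expected exponents, see \cite{WY}. Hence $\mu$ is exceptional if and only
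if it is balanced and $\Delta(\mu)\ge2$. For $n=3$ there are no
exceptional multiplicities \cite{W}.

\begin{definition}
Let $\Gamma=(\gamma_1,\ldots,\gamma_k)$, $k\ge1$, be linearly independent
elements of $\ev$. For $a\in\NN^k$ put $a\Gamma=\sum_j a_j\gamma_j$. We
call $\mu\in\ev$ \emph{$\Gamma$-persistent} if there is an integer
$N\ge1$ such that $\Delta(\mu+Na\Gamma)\ge2$ for all $a\in\NN^k$.
\end{definition}

\begin{example}\label{ex:B2}
Let $\AAA$ be defined by $xy(x-y)(x+y)$. Let $\mu=(a,b,c,c)$ be balanced,
with $a,b$ odd and $(a+b)/2+c$ even. Then $d=|\mu|/2-1$ is odd and
$a,b\le d$. The derivations
\[
\theta=x^aF(x^2,y^2)\der_x+y^bG(x^2,y^2)\der_y
\]
of degree $d$ form a space of dimension $c+1$. So there is a nonzero one
with $\theta(x-y)\in(x-y)^cS$. The substitution $y\mapsto-y$ gives
$\theta(x+y)\in(x+y)^cS$. Hence $\mu$ is exceptional, and it is
$\Gamma$-persistent for $\Gamma=(2e_1,2e_2,e_3+e_4)$. In particular, the
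number of exceptional multiplicities in $\{0,\ldots,X-1\}^4$ is at least
a constant times $X^3$ for large $X$. For families of this kind see
\cite{W2,FWY}.
\end{example}

\begin{definition}
Let $\OO\subset\kk$ be a subring containing the coefficients of all
$\alpha_i$. A ring homomorphism $\varphi\colon\OO\to\FF_q$ is a
\emph{good reduction} of $\AAA$ if the forms $\varphi(\alpha_i)$ are
nonzero and pairwise non-proportional. They then define an arrangement
$\varphi\AAA$ over $\FF_q$.
\end{definition}

\section{Main Results}\label{sec:main}

Put $\delta=2^{-10n^2}$. Our principal result is the following.

\begin{theorem}\label{thm:density}
There is a constant $C$, depending only on $n$, with the following
property. For every arrangement $\AAA$ of $n$ lines in characteristic
zero and every cube of side $X$ in $\Lambda$, we have
\[
\exp(\AAA,\mu)=E(\mu)
\]
for all but at most $CX^{n-\delta}$ of the $X^n$ multiplicities $\mu$ in
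the cube.
\end{theorem}

\begin{cor}
Any two arrangements of $n$ lines in characteristic zero have the same
exponents at all but at most $2CX^{n-\delta}$ multiplicities in any cube
of side $X$.
\end{cor}

Example~\ref{ex:B2} shows that for $n=4$ the theorem would be false with
any $\delta>1$. It also shows that a family of smaller dimension may
consist of exceptions. The next theorem says that this can happen on a
large scale only through persistence.

\begin{theorem}\label{thm:family}
Let $\Gamma=(\gamma_1,\ldots,\gamma_k)$ be linearly independent elements
of $\ev$. There is a constant $C$, depending only on $n$ and $\Gamma$,
with the following property. For every $\AAA$, every $\lambda\in\ev$ and
every $X\ge1$, there are at most $CX^{k-\delta}$ vectors
$a\in\{0,\ldots,X-1\}^k$ such that $\lambda+a\Gamma$ is exceptional and
not $\Gamma$-persistent.
\end{theorem}

The remaining two theorems rule out persistence when $k=n$. The first one
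also gives explicit multiplicities with the expected exponents.

\begin{theorem}\label{thm:frob}
Let $\varphi\colon\OO\to\FF_q$ be a good reduction of $\AAA$. Suppose
that $D(\varphi\AAA,\nu)$ contains a homogeneous derivation
$f\der_x+g\der_y$ of degree $h\ge1$ with $f$ and $g$ coprime. Let $Q$ be
a positive power of $q$. Then $\exp(\AAA,\mu)=(hQ,hQ)$ for every
$\mu\in\Lambda$ with $\mu\le Q\nu$ and $|\mu|=2hQ$.
\end{theorem}

\begin{theorem}\label{thm:coset}
For every $\AAA$, every $\lambda\in\ev$ and every integer $N\ge1$, there
is $\mu\in\lambda+N\Lambda$ with $\Delta(\mu)=0$.
\end{theorem}

\section{Proofs of Main Results}\label{sec:proof}

We begin by recalling the results on $\Delta$ that we use. Parts (1) and
(2) below are in \cite[Lemma 4.2, Theorems 3.1 and 3.2]{AN} and hold over
any field. Part (3) is the bound of \cite{A}.

\begin{theorem}[Abe--Numata, Abe]\label{thm:known}
\leavevmode
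\begin{enumerate}
\item If $\mu$ and $\nu$ are adjacent, then
$|\Delta(\mu)-\Delta(\nu)|=1$.
\item Let $\mu$ be balanced with $\Delta(\mu)>0$. The connected component
of $\mu$ in $\{\Delta>0\}$ consists of balanced multiplicities. It is the
set of points at distance less than $\Delta(\kappa)$ from one of its
points $\kappa$.
\item In characteristic zero, this point satisfies
$\Delta(\kappa)\le n-2$.
\end{enumerate}
\end{theorem}

We also need the following facts from \cite{H}. The degree of a closed
subset $Z$ of an affine space is the sum of the degrees of its
irreducible components.
\begin{itemize}
\item[(D1)] For a nonconstant polynomial $f$, we have
$\deg(Z\cap\{f=0\})\le\deg Z\cdot\deg f$.
\item[(D2)] The closure of the image of $Z$ under an affine linear map
has degree at most $\deg Z$.
\item[(D3)] An irreducible $Z$ is the common zero set of polynomials of
degree at most $\deg Z$.
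\end{itemize}

\subsection{Proofs of Theorems \ref{thm:frob} and \ref{thm:coset}}

\begin{proof}[Proof of Theorem \ref{thm:frob}]
Put $\theta=f\der_x+g\der_y$, $\theta^{[Q]}=f^Q\der_x+g^Q\der_y$ and
$d=hQ$. For a linear form $\alpha$ over $\FF_q$ we have
$\theta^{[Q]}(\alpha)=\theta(\alpha)^Q$. Hence
\[
\theta^{[Q]}\in D(\varphi\AAA,Q\nu)\subset D(\varphi\AAA,\mu).
\]
Suppose that the exponents of $(\varphi\AAA,\mu)$ satisfy $d_1<d<d_2$.
Then $\theta^{[Q]}$, which has degree $d$, is the product of the basis
element of degree $d_1$ and a form of positive degree. This is impossible
because $f^Q$ and $g^Q$ are coprime. So $D(\varphi\AAA,\mu)$ vanishes in
degree $d-1$.

Replace $\OO$ by its localization at $\ker\varphi$. Then each $\alpha_i$
is part of a basis of the linear forms over $\OO$. The elements of degree
$d-1$ in $D(\AAA,\mu)$ are therefore the solutions of a linear system
over $\OO$ whose reduction is the corresponding system for $\varphi\AAA$.
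The reduced system has full column rank, hence so has the original one.
Thus $D(\AAA,\mu)$ vanishes in degree $d-1$, and its exponents are
$(d,d)$.
\end{proof}

For the rest of this subsection, choose coordinates with $\alpha_1=y$ and
$\alpha_j=x-z_jy$ for $j\ge2$.

\begin{lemma}\label{lem:hermite}
Let $h\ge2n$. There are positive integers $\nu_2,\ldots,\nu_n$ with sum
$h+1$ and a polynomial $R\in\kk[t]$ of degree exactly $h$ such that
\begin{equation}\label{eq:hermite}
R\equiv z_j \pmod{(t-z_j)^{\nu_j}}\qquad(2\le j\le n).
\end{equation}
\end{lemma}

\begin{proof}
For any vector $\nu=(\nu_2,\ldots,\nu_n)$ of nonnegative integers, there
is a unique solution $R_\nu$ of \eqref{eq:hermite} of degree less than
$|\nu|$. Suppose that $\deg R_\nu<h$ for all positive $\nu$ with
$|\nu|=h+1$. By uniqueness, $R_\nu=R_{\nu-e_j}$ for all such $\nu$ and
all $j$. Hence $R_\nu=R_{\nu-e_j+e_l}$ whenever both indices are positive
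vectors of size $h+1$. Any two positive vectors of this size are joined
by such moves, so all these $R_\nu$ equal one polynomial $R$.

The entry $\nu_j$ can be as large as $h-n+3$. Thus $R'$ vanishes to order
at least $h-n+2$ at both $z_2$ and $z_3$. Since $R(z_2)\ne R(z_3)$, we
have $R'\ne0$. It follows that $2(h-n+2)\le h-2$, contrary to $h\ge2n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coset}]
Choose $h\ge2n$ with $2h\equiv|\lambda|\pmod N$. Take $R$ and
$\nu_2,\ldots,\nu_n$ from Lemma~\ref{lem:hermite}, and put $\nu_1=h$.
Then
\[
\theta=y^hR(x/y)\,\der_x+y^h\der_y\in D(\AAA,\nu).
\]
Let $\OO$ be the ring generated by $1/N$, the $z_j$, the inverses of
their differences, the coefficients of $R$ and the inverse of its leading
coefficient. It is a finitely generated $\ZZ$-algebra, so its quotient by
a maximal ideal is a finite field $\FF_q$. The quotient map $\varphi$ is
a good reduction, and $q$ is prime to $N$. The reduction of $\theta$ lies
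in $D(\varphi\AAA,\nu)$. Its coefficients are coprime because the
reduction of $R$ still has degree $h$.

Let $Q$ be a large power of $q$ with $Q\equiv1\pmod N$. For $j\ge2$
choose $\mu_j\equiv\lambda_j\pmod N$ with $Q\nu_j-N<\mu_j\le Q\nu_j$, and
put $\mu_1=2hQ-\sum_{j\ge2}\mu_j$. Then $\mu_1\equiv\lambda_1\pmod N$ and
\[
(h-1)Q\le\mu_1<(h-1)Q+nN.
\]
For large $Q$ we get $\lambda\le\mu\le Q\nu$. So
$\mu\in\lambda+N\Lambda$, and $\Delta(\mu)=0$ by
Theorem~\ref{thm:frob}.
\end{proof}

\subsection{Translations of the multiplicity lattice}

From now on we use coordinates with $\alpha_i=x-z_iy$ for all $i$. Put
$t=x/y$ and $u_i=t-z_i$. Let $\LL$ be a field containing $\kk$.

\begin{definition}
A \emph{state} over $\LL$ is a tuple $s=(A_i,r_i)_{i=1}^n$, where $A_i$
is a $2\times2$ matrix and $r_i$ is a nonzero row vector over $\LL$, such
that for every $i$
\begin{enumerate}
\item both rows of $A_i$ are multiples of $r_i$, and
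\item $m_i:=\tr A_i$ is not a negative integer.
\end{enumerate}
We put $m(s)=(m_1,\ldots,m_n)$ and $\Omega=\sum_iA_i/u_i$.
\end{definition}

Condition (1) gives $r_iA_i=m_ir_i$ and $A_i^2=m_iA_i$. For each $i$
there is a unique row vector of power series
$\rho_i=\sum_{l\ge0}\rho_{i,l}u_i^l$ such that
\begin{equation}\label{eq:ode}
\rho_{i,0}=r_i,\qquad \rho_i'=\rho_i\,(\Omega-m_i/u_i).
\end{equation}
Indeed, write $\Omega=A_i/u_i+\sum_{l\ge0}B_{i,l}u_i^l$. Since
$(l+m_i-A_i)(l+A_i)=l(l+m_i)$, the differential equation is equivalent to
\begin{equation}\label{eq:rec}
\rho_{i,l}=\frac{1}{l(l+m_i)}
\Bigl(\sum_{j<l}\rho_{i,j}B_{i,l-1-j}\Bigr)(l+A_i)\qquad(l\ge1).
\end{equation}

For $w\in\Lambda$, define a module of column vectors by
\[
M_w(s)=\{h\in\LL[t]^2\mid \rho_ih\in u_i^{w_i}\LL[[u_i]]
\ \text{ for all } i\}.
\]
As $r_i\ne0$, the quotient $\LL[t]^2/M_w(s)$ is isomorphic to
$\bigoplus_i\LL[t]/(u_i^{w_i})$. In particular it has dimension $|w|$.

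\begin{definition}
Let $w\in\ev$ and $|w|=2d$. We call $w$ \emph{regular} for $s$ if
$M_w(s)$ contains no nonzero vector of degree less than $d$.
\end{definition}

Suppose that $w$ is regular. By counting dimensions, the vectors of
degree less than $d$ form a complement of $M_w(s)$ in $\LL[t]^2$. So
there is a unique polynomial matrix
\[
G=t^dI+(\text{terms of lower degree})
\]
with columns in $M_w(s)$. These columns generate a submodule of
codimension $\deg\det G=|w|$. Hence they are a basis of $M_w(s)$, and
$\det G=\prod_iu_i^{w_i}$. Put
\begin{equation}\label{eq:gauge}
\tilde\Omega=G^{-1}\Omega G+G^{-1}G',\qquad
\tilde\rho_i=u_i^{-w_i}\rho_iG.
\end{equation}

\begin{lemma}\label{lem:shift}
Let $w$ be regular for $s$.
\begin{enumerate}
\item There is a unique state $T_ws$ whose matrix and power series are
$\tilde\Omega$ and $\tilde\rho_i$. It satisfies $m(T_ws)=m(s)+w$.
\item An element $v\in\ev$ is regular for $T_ws$ if and only if $w+v$ is
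regular for $s$. In that case $T_vT_ws=T_{w+v}s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The matrix $\tilde\Omega$ vanishes at infinity and has no poles
outside the $z_i$. Fix $i$ and write $u=u_i$. Choose
$U\in GL_2(\LL[[u]])$ with first row $\rho_i$. By \eqref{eq:ode} and
condition (1) in the definition of a state,
\[
U\Omega U^{-1}-U'U^{-1}=
\begin{pmatrix}m_i/u&0\\ a/u&b\end{pmatrix}
\qquad\text{with } a,b\in\LL[[u]].
\]
We have $UG=\operatorname{diag}(u^{w_i},1)\,V$, where $V$ has entries in
$\LL[[u]]$ and first row $\tilde\rho_i$. Comparing determinants shows
that $V\in GL_2(\LL[[u]])$. Substitution in \eqref{eq:gauge} gives
\[
\tilde\Omega=V^{-1}
\begin{pmatrix}(m_i+w_i)/u&0\\ u^{w_i}a/u&b\end{pmatrix}V+V^{-1}V'.
\]
So $\tilde\Omega$ has at most a simple pole at $z_i$. Its residue has
trace $m_i+w_i$, and the rows of the residue are multiples of the nonzero
vector $\tilde\rho_i(z_i)$. These residues and vectors define a state.
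The first row of the identity $V\tilde\Omega-V'=(\cdots)V$ is
$\tilde\rho_i'=\tilde\rho_i(\tilde\Omega-(m_i+w_i)/u)$. Hence
$\tilde\rho_i$ is the power series of this state.

(2) By \eqref{eq:gauge}, $M_{w+v}(s)=G\cdot M_v(T_ws)$. Multiplication by
$G$ raises the degree of every nonzero vector by exactly $|w|/2$, which
proves the first claim. The matrix attached to $(s,w+v)$ is then the
product of $G$ and the matrix attached to $(T_ws,v)$, which proves the
second.
\end{proof}

Let $s_0$ be the state with $A_i=0$ and $r_i=(1,-z_i)$. Its power series
are constant. Setting $y=1$ identifies the elements of degree $d$ in
$D(\AAA,\mu)$ with the vectors of degree at most $d$ in $M_\mu(s_0)$.
Hence $\mu\in\ev$ is regular for $s_0$ if and only if $\Delta(\mu)=0$.
For such $\mu$ put $s_\mu=T_\mu s_0$. Lemma~\ref{lem:shift} now gives the
following.

\begin{cor}\label{cor:orbit}
Let $\Delta(\mu)=0$ and $w\in\ev$. Then $m(s_\mu)=\mu$. Moreover, $w$ is
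regular for $s_\mu$ if and only if $\Delta(\mu+w)=0$, and in that case
$T_ws_\mu=s_{\mu+w}$.
\end{cor}

We regard states as points of the affine space $\mathbb{A}^{6n}$.

\begin{lemma}\label{lem:degree}
For each nonzero $w\in\ev$ there are a polynomial $q_w$ and a polynomial
map $F_w$ on $\mathbb{A}^{6n}$, defined over $\kk$ and of degree at most
$(2|w|+1)^2$, with the following property. For any state $s$, the element
$w$ is regular for $s$ if and only if $q_w(s)\ne0$, and in that case
$T_ws=F_w(s)/q_w(s)$.
\end{lemma}

\begin{proof}
The entries of $B_{i,l}$ are linear in the coordinates of $s$. By
\eqref{eq:rec} and induction on $l$, the vector
$\rho_{i,l}\prod_{j=1}^l(j+m_i)$ is polynomial in $s$ of degree at most
$2l+1$. Put
\[
\pi=\prod_{i=1}^n\prod_{j=1}^{w_i}(j+m_i).
\]
This polynomial does not vanish at any state. For $l\le w_i$, the vector
$\pi\rho_{i,l}$ is polynomial of degree at most $2|w|+1$.

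A vector of degree less than $|w|/2$ lies in $M_w(s)$ if and only if its
$|w|$ coefficients satisfy a system of $|w|$ linear equations. After
multiplication by $\pi$, the entries of this system are $\kk$-linear
combinations of the entries of the $\pi\rho_{i,l}$. Let $\tau$ be its
determinant and put $e=|w|(2|w|+1)$. Then $\deg\tau\le e$, and $w$ is
regular if and only if $\tau(s)\ne0$. By Cramer's rule, the coefficients
of $\tau G$ are polynomials in $s$ of degree at most $e$.

The new matrix $\tilde A_i$ is the residue at $z_i$ of
\[
\operatorname{adj}(G)\,(\Omega G+G')\Big/\prod_ju_j^{w_j}.
\]
So $\tau^2\tilde A_i$ is polynomial of degree at most $2e+1$. The new
vector $\tilde r_i$ is the coefficient of $u_i^{w_i}$ in $\rho_iG$. So
$\pi\tau\tilde r_i$ is polynomial of degree at most $e+2|w|+1$. Take
$q_w=\pi\tau^2$, and note that $2e+2|w|+1=(2|w|+1)^2$.
\end{proof}

\begin{lemma}\label{lem:inj}
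Let $w$ be regular for two states $s$ and $s^*$ over $\LL$ with
$T_ws=T_ws^*$. Assume that $m_i(s)\notin\ZZ$ whenever $w_i>0$. Then
$s=s^*$.
\end{lemma}

\begin{proof}
We mark the data of $s^*$ with a star. We have $m(s)=m(s^*)$. By
\eqref{eq:gauge}, the matrix $\Phi=G(G^*)^{-1}$ satisfies
$\Phi'=\Phi\Omega^*-\Omega\Phi$. It equals $I$ at infinity, and it can
have poles only at those $z_i$ with $w_i>0$.

Suppose that $\Phi$ has a pole of order $l\ge1$ at such a point, with
leading coefficient $P$. Then $-lP=PA_i^*-A_iP$. Both $A_i$ and $A_i^*$
have eigenvalues $0$ and $m_i$, so the eigenvalues of
$P\mapsto PA_i^*-A_iP$ lie in $\{0,\pm m_i\}$. This contradicts
$m_i\notin\ZZ$. Hence $\Phi=I$ and $G=G^*$. Now \eqref{eq:gauge} gives
$\Omega=\Omega^*$ and $\rho_i=\rho_i^*$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:family}}

In this subsection we fix $\Gamma$, a nonzero $v\in\ev$ and a vector
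$\kappa\in\ZZ^n$ with even coordinate sum. Put
\[
\Pi=\kappa+\kk\gamma_1+\cdots+\kk\gamma_k\subset\mathbb{A}^n.
\]
Let $\Theta\subset\mathbb{A}^{6n}$ be defined by the following equations:
each row of $A_i$ has determinant zero with $r_i$, the vector $m$ lies in
$\Pi$, and $q_v=0$. The first $2n$ equations are quadratic and define a
set of dimension $4n$. Hence, by (D1),
\begin{equation}\label{eq:theta}
\dim\Theta\le4n,\qquad \deg\Theta\le4^n(2|v|+1)^2.
\end{equation}

Let $Z\subset\Theta$ be an irreducible closed subset which contains some
$s_\mu$, and suppose that $m(Z)$ is dense in $\Pi$. Let $\LL$ be an
algebraic closure of the function field of $Z$, and let $\eta\in Z(\LL)$
be the generic point. If the $i$-th coordinate of some $\gamma_j$ is
nonzero, then $m_i(\eta)$ is transcendental over $\kk$. Otherwise
$m_i(\eta)=\mu_i$. Also $r_i(\eta)\ne0$, because $r_i(s_\mu)\ne0$. Thus
$\eta$ is a state, and we may define
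\[
\Sigma(Z)=\{w\in\NN\gamma_1+\cdots+\NN\gamma_k\mid
w\text{ is regular for }\eta\text{ and }T_w\eta\in Z(\LL)\}.
\]

\begin{lemma}\label{lem:semigroup}
The set $\Sigma(Z)$ is closed under addition.
\end{lemma}

\begin{proof}
Let $w,w'\in\Sigma(Z)$ be nonzero, and put $\eta'=T_w\eta$. Let $\sigma$
be an automorphism of $\LL$ over $\kk(\eta')$. By Lemma~\ref{lem:degree},
$T_w(\sigma\eta)=\sigma\eta'=T_w\eta$. So $\sigma\eta=\eta$ by
Lemma~\ref{lem:inj}. Since $\LL$ is algebraically closed of
characteristic zero, it follows that $\kk(\eta)=\kk(\eta')$. Thus $\eta'$
is a point of $Z$ whose transcendence degree is $\dim Z$. Consequently
$\eta$ and $\eta'$ satisfy the same polynomial equations over $\kk$.

By Lemma~\ref{lem:degree}, the conditions that $w'$ be regular for a
state $s$ and that $T_{w'}s$ lie in $Z$ are given by an inequation and by
equations over $\kk$. They hold at $\eta$, hence at $\eta'$.
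Lemma~\ref{lem:shift}(2) now gives $w+w'\in\Sigma(Z)$.
\end{proof}

\begin{lemma}\label{lem:persist}
Suppose that $\Sigma(Z)$ contains a positive multiple of every
$\gamma_j$. Then $\mu+v$ is $\Gamma$-persistent for every $\mu$ with
$\Delta(\mu)=0$ and $s_\mu\in Z$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:semigroup}, there is $N\ge1$ such that $\Sigma(Z)$
contains $w=Na\Gamma$ for every $a\in\NN^k$. Since $q_v$ vanishes on $Z$,
the element $v$ is not regular for $T_w\eta$. By
Lemma~\ref{lem:shift}(2), $w+v$ is not regular for $\eta$. Thus $q_{w+v}$
vanishes on all of $Z$, and in particular at $s_\mu$.
Corollary~\ref{cor:orbit} gives $\Delta(\mu+v+w)\ne0$. By parity,
$\Delta(\mu+v+w)\ge2$.
\end{proof}

For a closed subset $Z\subset\Theta$, let $\mathcal{N}(Z)$ be the set of
those $a\in\{0,\ldots,X-1\}^k$ for which $\mu=\kappa+a\Gamma$ satisfies
\[
\mu\in\Lambda,\quad \Delta(\mu)=0,\quad s_\mu\in Z,\quad
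\text{and $\mu+v$ is not $\Gamma$-persistent.}
\]
Define $\delta_0=1$ and $\delta_d=\delta_{d-1}/(2^d+2)$ for $d\ge1$.

\begin{lemma}\label{lem:count}
There are constants $C_d\ge1$, depending only on $d$ and $\Gamma$, such
that every irreducible closed $Z\subset\Theta$ of dimension $d$ satisfies
\[
|\mathcal{N}(Z)|\le C_d\,(\deg Z)^{2^d}X^{k-\delta_d}.
\]
\end{lemma}

\begin{proof}
We use induction on $d$. Put $e=\deg Z$. We may assume that
$\mathcal{N}(Z)\ne\emptyset$.

Suppose first that $m(Z)$ is not dense in $\Pi$, as is the case when
$d=0$. By (D2) and (D3), a nonzero polynomial on $\Pi$ of degree at most
$e$ vanishes on $m(Z)$. Since $m(s_\mu)=\mu$, the set $\mathcal{N}(Z)$
lies in the zero set of a nonzero polynomial in $a$ of degree at most
$e$. Such a polynomial has at most $eX^{k-1}$ zeros in
$\{0,\ldots,X-1\}^k$, and the bound follows.

Now suppose that $m(Z)$ is dense in $\Pi$. As
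$\mathcal{N}(Z)\ne\emptyset$, Lemma~\ref{lem:persist} gives an index $j$
such that $l\gamma_j\notin\Sigma(Z)$ for all $l\ge1$. Write
$\varepsilon_j$ for the $j$-th unit vector of $\ZZ^k$, and put
\[
\mathcal{N}_l=\{a\in\mathcal{N}(Z)\mid
a+l\varepsilon_j\in\mathcal{N}(Z)\}.
\]
We claim that, with $c=9\max_i|\gamma_i|^2$,
\begin{equation}\label{eq:pairs}
|\mathcal{N}_l|\le C_{d-1}(c\,l^2e^2)^{2^{d-1}}X^{k-\delta_{d-1}}.
\end{equation}

Put $w=l\gamma_j$. If $a\in\mathcal{N}_l$ and $\mu=\kappa+a\Gamma$, then
Corollary~\ref{cor:orbit} shows that $q_w(s_\mu)\ne0$ and
$T_ws_\mu=s_{\mu+w}\in Z$. In particular, $\mathcal{N}_l$ is empty if
$q_w$ vanishes on $Z$. Otherwise $w$ is regular for $\eta$, and
$T_w\eta\notin Z(\LL)$ because $w\notin\Sigma(Z)$. By (D3) there is a
polynomial $g$ of degree at most $e$ which vanishes on $Z$ and not at
$T_w\eta$. The polynomial
\[
f=q_w^{\,e}\cdot g(F_w/q_w)
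\]
has degree at most $c\,l^2e$ by Lemma~\ref{lem:degree}. It does not
vanish identically on $Z$, and
$\mathcal{N}_l\subset\mathcal{N}(Z\cap\{f=0\})$. The components of
$Z\cap\{f=0\}$ have dimension $d-1$, and by (D1) the sum of their degrees
is at most $c\,l^2e^2$. Applying the induction hypothesis to each of them
gives \eqref{eq:pairs}.

Let $L=\lceil X^{\delta_d}\rceil$. Consider the points of
$\mathcal{N}(Z)$ which lie in none of
$\mathcal{N}_1,\ldots,\mathcal{N}_L$. On a line parallel to
$\varepsilon_j$, any two of them are more than $L$ apart. Therefore
\begin{align*}
|\mathcal{N}(Z)|
&\le X^{k-1}\Bigl(\frac XL+1\Bigr)+\sum_{l=1}^L|\mathcal{N}_l|\\
&\le 2X^{k-\delta_d}
+C_{d-1}\,c^{2^{d-1}}e^{2^d}L^{2^d+1}X^{k-\delta_{d-1}}.
\end{align*}
Since $L\le2X^{\delta_d}$ and
$\delta_{d-1}-(2^d+1)\delta_d=\delta_d$, this is a bound of the required
form.
\end{proof}

\begin{lemma}\label{lem:down}
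Let $\mu\in\ev$ be exceptional, and suppose that $\mu_i\ge2n$. Then
$\Delta(\mu-v)=0$ for some $v\in\{2e_i,4e_i,\ldots,2ne_i\}$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:known}, the component of $\mu$ in $\{\Delta>0\}$ has
diameter less than $2n$. So it cannot contain all of the points
$\mu-le_i$ with $0\le l\le2n$. Hence $\Delta(\mu-le_i)=0$ for one such
$l$, which must be positive and even.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:family}]
Choose $i$ such that the $i$-th coordinate of $\gamma_1$ is positive.
There are at most $2nX^{k-1}$ vectors $a$ with $a_1<2n$. Let $a$ be any
other vector for which $\mu=\lambda+a\Gamma$ is exceptional and not
$\Gamma$-persistent. Then $\mu_i\ge2n$, so $\Delta(\mu-v)=0$ for one of
the $n$ vectors $v$ of Lemma~\ref{lem:down}. Since $\Delta(\mu)\ne0$,
Corollary~\ref{cor:orbit} gives $q_v(s_{\mu-v})=0$. Thus
$a\in\mathcal{N}(\Theta)$, where $\Theta$ is formed with this $v$ and
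with $\kappa=\lambda-v$.

Apply Lemma~\ref{lem:count} to the components of these $n$ sets $\Theta$.
By \eqref{eq:theta}, their number and degrees are bounded in terms of
$n$, and their dimensions are at most $4n$. We obtain the bound
$CX^{k-\delta_{4n}}$, with $C$ depending only on $n$ and $\Gamma$.
Finally, $2^d+2\le2^{d+1}$ for $d\ge1$, so
$\delta_{4n}\ge2^{-(8n^2+6n)}\ge\delta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:density}}

\begin{proof}[Proof of Theorem \ref{thm:density}]
Let $\Gamma=(2e_1,\ldots,2e_n)$. By Theorem~\ref{thm:coset}, no element
of $\ev$ is $\Gamma$-persistent. The elements of $\ev$ in a cube of side
$X$ are covered by at most $2^n$ sets of the form
$\{\lambda+a\Gamma\mid a\in\{0,\ldots,X-1\}^n\}$ with $\lambda\in\ev$.
Theorem~\ref{thm:family} therefore gives the required bound for
exceptional multiplicities of even size.

If $\mu$ is exceptional and $|\mu|$ is odd, then $\Delta(\mu)\ge3$. By
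Theorem~\ref{thm:known}, $\mu+e_1$ is balanced and
$\Delta(\mu+e_1)\ge2$. So $\mu+e_1$ is an exceptional multiplicity of
even size in the cube translated by $e_1$, and the same bound applies.
\end{proof}

\section{Application}\label{sec:app}

Let $\BBB$ be a central arrangement of $N$ hyperplanes in $\kk^\ell$.
Abe, Terao and Wakefield \cite{ATW} attach a characteristic polynomial to
each multiplicity $\mu\in\NN^N$. By their local-global formula, its
coefficient of $t^{\ell-2}$ is
\[
b_2(\BBB,\mu)=\sum_Yd_1^Yd_2^Y.
\]
Here $Y$ runs over the flats of codimension two, and $(d_1^Y,d_2^Y)$ are
the exponents of the $2$-multiarrangement $(\BBB_Y,\mu_Y)$ formed by the
hyperplanes containing $Y$. If $(\BBB,\mu)$ is free, then $b_2$ is the
second elementary symmetric function of its exponents. This invariant is
not combinatorial, as one sees already for four lines. It is
combinatorial almost everywhere.

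\begin{cor}
There are constants $C',\delta'>0$, depending only on $N$, such that in
any cube of side $X$ in $\NN^N$, all but at most $C'X^{N-\delta'}$
multiplicities satisfy $(d_1^Y,d_2^Y)=E(\mu_Y)$ for every $Y$. For these
multiplicities, $b_2(\BBB,\mu)$ is determined by $\mu$ and the
intersection lattice of $\BBB$.
\end{cor}

\begin{proof}
There are at most $\binom N2$ flats $Y$. If $Y$ lies on exactly two
hyperplanes, its exponents are the expected ones. For each of the other
flats, apply Theorem~\ref{thm:density} to $\BBB_Y$ and let the remaining
coordinates of $\mu$ vary freely.
\end{proof}

Next let $\ell=3$ and $H\in\BBB$. The Ziegler restriction $(\AAA,\mu)$
consists of the lines $Y=H\cap H'$ with $H'\in\BBB\setminus\{H\}$, where
$Y$ has multiplicity $|\BBB_Y|-1$. Write the characteristic polynomial of
$\BBB$ as $(t-1)(t^2-|\mu|t+b)$. Yoshinaga's criterion \cite{Y} says that
$\BBB$ is free if and only if $b$ is the product of the exponents of
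$(\AAA,\mu)$. By Theorem~\ref{thm:density}, on any given $\AAA$ this is a
purely numerical test for all $\mu$ outside a set of density zero.
Theorem~\ref{thm:frob} gives explicit cases.

\begin{cor}
Suppose that $\AAA$ has a good reduction to $\FF_q$. Let $Q$ be a
positive power of $q$, and assume that $|\BBB|=2Q+1$ and
$\mu_{\max}\le Q$. Then $\BBB$ is free if and only if its characteristic
polynomial is $(t-1)(t-Q)^2$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:frob} to $x\der_x+y\der_y$ and
$\nu=(1,\ldots,1)$. It gives $\exp(\AAA,\mu)=(Q,Q)$.
\end{proof}

Although the proof of Theorem~\ref{thm:density} passes through finite
fields, its statement is false over them. The reason is the
self-similarity that underlies the syzygy gap fractals of \cite{Te}.

\begin{proposition}
Let $\AAA$ be an arrangement of $n$ lines over a field of characteristic
$p>0$. For every $M$, the number of $\mu\in\{0,\ldots,X-1\}^n$ with
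$\Delta(\mu)<M$ is $o(X^n)$. In particular, almost all balanced
multiplicities are exceptional.
\end{proposition}

\begin{proof}
We may assume that the field is perfect. Write $\alpha_i=a_ix+b_iy$. Let
$Q=p^j$ and $|\nu|=2d+1$. Counting dimensions, we find forms $f,g$ of
degree $d$, not both zero, such that $\alpha_i^{\nu_i}$ divides
$a_i^{1/Q}f+b_i^{1/Q}g$ for all $i$. Then
$f^Q\der_x+g^Q\der_y\in D(\AAA,Q\nu)$, so $\Delta(Q\nu)\ge Q$.

Fix $L$ with $p^L\ge2n$. For $j\ge L$, say that $\mu$ has property $P_j$
if $\sum_i\lfloor\mu_i/p^j\rfloor$ is odd and the base $p$ digits of
every $\mu_i$ in positions $j-1,\ldots,j-L$ are zero. Such a $\mu$ is
within distance $p^j/2$ of a point $p^j\nu$ with $|\nu|$ odd. Hence
$\Delta(\mu)\ge p^j/2$ by Theorem~\ref{thm:known}(1).

Choose $\mu$ uniformly in $\{0,\ldots,p^J-1\}^n$, and let $L\le j<J$.
Given all digits in positions above $j$, the property $P_j$ has
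probability at least $p^{-nL}/3$. Consider the values
$j=J-1,\ J-1-(L+1),\ldots$ with $j\ge L$ and $p^j\ge2M$. Their number
tends to infinity with $J$, so the probability that every $P_j$ fails
tends to zero. For general $X$, choose $J$ with $X\le p^J<pX$. The last
assertion follows because the balanced multiplicities have positive
density for $n\ge3$.
\end{proof}

\begin{remark}
We do not know whether the bound in Theorem~\ref{thm:density} can be
replaced by $O(X^{n-1})$ for every arrangement. By
Example~\ref{ex:B2}, this would be optimal for $n=4$.
\end{remark}

\end{document}
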